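# Relations among idempotents in matrix monoids and reductive monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let IG(E) be the free idempotent-generated semigroup on the idempotents E of a monoid M. For M = Mₙ(Q), with Q any division ring, we prove that the rank r maximal subgroup of IG(E) is GL_r(Q) for all r ≤ n−2. This range is optimal, and the result was known only for r < n/3 and r = 1. We then determine the maximal subgroups of IG(E) for every reductive algebraic monoid. They are built, by an explicit procedure on the Dynkin diagram, from free groups, reductive groups, and central extensions of Levi subgroups by K₂. We also prove Brion's conjecture that the scheme of idempotents of any algebraic semigroup is reduced.

## 1. Introduction

A central question about an algebraic monoid is how much of it is determined by its idempotents. Let E be the set of idempotents of a semigroup. If {ef, fe} meets {e, f}, then ef is again idempotent. These products make E a *biordered set* in the sense of Nambooripad [Na]. For reductive monoids, Putcha showed that this structure generalizes the Tits building [Pu1]. The universal semigroup it determines is

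$$\mathrm{IG}(E)=\langle\, E \mid e\cdot f=ef \ \text{ whenever } \{ef,fe\}\cap\{e,f\}\neq\emptyset\,\rangle .$$

The main problem about IG(E) is to compute its maximal subgroup $\mathcal H_e$ at each idempotent e. For general semigroups, every group occurs [GR].

### 1.1 Matrices

For Mₙ(Q), with Q a division ring, the best previous results are as follows.

- Brittenham, Margolis and Meakin [BMM2] proved that $\mathcal H_e\cong Q^*$ in rank 1 when n ≥ 3. They also noted that $\mathcal H_e$ is free in rank n−1.
- Dolinka and Gray [DG] proved that $\mathcal H_e\cong GL_r(Q)$ in rank r < n/3.

The remaining ranks are recorded as an open problem in [DG] and, in 2025, in [EGMR]. For finite Q, Yang, Dolinka and Gould [YDG] asked whether these groups are even finite.

**Theorem A.** *Let Q be a division ring and let $e\in M_n(Q)$ be an idempotent of rank r, with 1 ≤ r ≤ n−2. Then the natural map $\mathcal H_e\to GL_r(Q)$ is an isomorphism.*

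This answers the question of [YDG]. As explained there, their Theorem 6.1 then applies, so **IG(E(Mₙ(𝔽_q))) has decidable word problem for all n and q**.

### 1.2 Reductive monoids

Let k be an algebraically closed field. A *reductive monoid* is an irreducible linear algebraic monoid M over k whose unit group G is reductive. We assume that M has a zero, which loses no generality (Remark 3.2). Putcha [Pu2] described the submonoid generated by E, that is, the image of IG(E). Applying Nambooripad's theory to reductive monoids was proposed in [BMM1].

Fix a maximal torus and a Borel subgroup T ⊂ B ⊂ G. We identify the set Δ of simple roots with the Dynkin diagram. Each idempotent is conjugate to a unique element e of the cross-section lattice Λ, and e has a type $\lambda(e)=\lambda^*(e)\sqcup\lambda_*(e)\subseteq\Delta$. These standard notions are recalled in §3.

Fix e ∈ Λ and put I = λ(e). For δ ∈ Δ∖I, let $a_\delta$ be the least a ∈ Λ with a ≥ e and δ ∈ λ(a). Define

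$$D(\delta)=\lambda^*(a_\delta)\quad(\delta\notin I),\qquad D(\delta)=\emptyset\quad(\delta\in I).\tag{1}$$

We use three terms for a subset Y ⊆ Δ.

- A *neighbour* of Y is a vertex outside Y that is adjacent to Y.
- Y is a *well* if it is nonempty and connected, and Y ⊆ D(δ) for every neighbour δ.
- A *top* of Y is a vertex δ ∈ Y with Y ⊆ D(δ).

Let Δ₀ be a connected diagram of rank at least 2, and let St → $G^{sc}$ be the map from its Steinberg group over k to its simply connected group. Let Y, Θ ⊂ Δ₀ be disjoint and non-adjacent, and let $L^{sc}_{Y\cup\Theta}$ be the standard Levi subgroup of type Y∪Θ. Put

$$\Sigma(\Delta_0,Y,\Theta)=\frac{\text{preimage of }L^{sc}_{Y\cup\Theta}\text{ in St}}{\langle x_\gamma(c):\ \gamma \text{ a root supported in }\Theta,\ c\in k\rangle}.$$

If Θ ≠ ∅, this is the reductive group $L^{sc}_{Y\cup\Theta}/[L^{sc}_\Theta,L^{sc}_\Theta]$. If Θ = ∅, it is a central extension of $L^{sc}_Y$ by K₂(k). See §5.2.

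**The procedure.** Start with J = Δ. While J ≠ I, perform one of the following steps. Wells and tops are computed in the diagram J, using the sets D(δ)∩J.

- **(S)** Suppose some connected component Δ₀ ⊄ I of J has no top. Let Y be the union of the wells properly contained in Δ₀, and let Θ = (I∩Δ₀)∖Y. Delete Δ₀∖(Y∪Θ) from J, and record the group Σ(Δ₀,Y,Θ).
- **(F)** Otherwise, choose a maximal set among the D(δ)∩J, δ ∈ J. Delete all the vertices δ that give this set, and record a free group of rank |k|.

**Theorem B.** *For every reductive monoid M and every e ∈ Λ, each step deletes at least one vertex. There is a series*

$$\mathcal H_e=H_0\ \rhd\ H_1\ \rhd\ \cdots\ \rhd\ H_m=1$$

*whose successive quotients are the recorded groups. A step (F) occurs if and only if some well of Δ has a top.*

The extensions are also determined, by formulas (5) and (6) below. For the monoids of irreducible representations of simple groups, one step suffices.

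**Corollary C.** *Let $G_0\subset GL(V)$ be a simple algebraic group acting irreducibly, and let $M=\overline{k^*G_0}$. Let e ∈ Λ∖{0,1} and $X=\lambda^*(e)$.*

1. *If |Δ∖X| = 1, then $\mathcal H_e$ is free of rank |k|.*
2. *If |Δ∖X| ≥ 2 and $\lambda_*(e)\ne\emptyset$, then $\mathcal H_e\cong L^{sc}_{\lambda(e)}/[L^{sc}_{\lambda_*(e)},L^{sc}_{\lambda_*(e)}]$.*
3. *If |Δ∖X| ≥ 2 and $\lambda_*(e)=\emptyset$, then $\mathcal H_e$ is the preimage of $L_X^{sc}$ in the Steinberg group. Thus there is a central extension*
$$1\to K_2(k)\to\mathcal H_e\to L^{sc}_X\to 1 .$$

For example, take the adjoint representation of SL₃(ℂ) and an idempotent e of rank one. The maximal subgroup of M at e is ℂ\*. But $\mathcal H_e$ is a central extension of (ℂ\*)² by the uncountable group K₂(ℂ).

### 1.3 The scheme of idempotents

Let S be an algebraic semigroup over k, that is, a reduced separated scheme of finite type with an associative law. Let E(S) be the subscheme defined by x² = x. Brion [Br] proved that E(S) is smooth when S is commutative, smooth, or a monoid with dense unit group. He conjectured that E(S) is always reduced.

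**Theorem D.** *Let e be an idempotent of an algebraic semigroup S. Then e has an open neighbourhood in the scheme E(S) which is a retract of an open subset of S, and which is isomorphic to a neighbourhood of (e,e) in*

$$\{x: ex=e,\ xe=x\}\times\{y: ey=y,\ ye=e\}.$$

*In particular, E(S) is reduced. If S is normal, so is E(S).*

### 1.4 Method

We realize $\mathcal H_e$ as the kernel of a map Γ → G. Here Γ is the amalgam of two opposite parabolic subgroups, modulo some of the Chevalley commutator relations. The passage from complexes to amalgams is standard Bass–Serre theory [Se]. The main work is to find which of the missing relations follow from those present.

Lemma 2.1 uses Tavgen's rank reduction argument, in the form found in [SSV]. The use of Gauss decompositions to prove centrality is familiar from work of Stein and of Stavrova on K₂. Section 6, which proves Theorem D, is independent of the rest.

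## 2. A partial presentation of G

In this section G is either a connected reductive group over k, or GLₙ(Q) with its diagonal subgroup T and its elementary root groups.

Write Φ for the root system and $U_\alpha$ for the root groups. For C ⊆ Δ, let $\Phi_C$ be the set of roots supported in C. Let $P_C^\pm=V_C^\pm\rtimes L_C$ be the opposite standard parabolic subgroups, and put $B^\pm=P_\emptyset^\pm$. Recall that the support of a root is connected.

We use the standard fact that $V_\emptyset^\pm\cap L_C$ is generated by the groups $U_{\pm\delta}$, δ ∈ C. This holds for GLₙ(Q), and over algebraically closed fields of every characteristic.

A *marking* of Δ is a subset I together with subsets D(δ) ⊆ Δ such that:

- D(δ) = ∅ for δ ∈ I, and δ ∈ D(δ) for δ ∉ I;
- ε ∈ D(δ) implies D(ε) ⊆ D(δ).

Given a marking, let Γ be the quotient of $P_I^+*_{L_I}P_I^-$ by the relations

$$x\cdot v\cdot x^{-1}=(xvx^{-1})\qquad(\delta\notin I,\ \ x\in U_{\mp\delta},\ \ v\in V^\pm_{D(\delta)}).\tag{2}$$

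The right side is computed in G, and lies in $V^\pm_{D(\delta)}\subseteq P_I^\pm$. It suffices to impose (2) for v in a root group.

Let π: Γ → G be the natural surjection, and put **H = ker π**. The groups $P_I^\pm$ embed in Γ, so we regard T and all the $U_\alpha$ as subgroups of Γ.

For C ⊆ Δ, let Γ⟨C⟩ be the subgroup generated by T and the $U_{\pm\delta}$, δ ∈ C. It contains $U_\alpha$ for every $\alpha\in\Phi_C$. Intersecting the marking with C gives a marking for $L_C$, and hence groups $\Gamma_C$ and $H_C$. There is a natural map $\Gamma_C\to\Gamma$, compatible with π, whose image is Γ⟨C⟩. Note that $\Gamma_I=L_I$ and $H_I=1$.

**Lemma 2.1.** *Let $\pi:\tilde G\to G$ be a homomorphism. Suppose $\tilde G$ is generated by subgroups $\tilde T$ and $\tilde U_\alpha$ that map isomorphically onto T and $U_\alpha$. Let $\tilde B^\pm$, $\tilde L_\delta$ and $\tilde V_C^\pm$ be generated by the corresponding lifted subgroups. Suppose that π is injective on $\tilde B^\pm$ and on each $\tilde L_\delta$, and that $\tilde L_\delta$ normalizes $\tilde V^\pm_{\{\delta\}}$. Then π is an isomorphism.*

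*Proof.* Put $X=\tilde V_\emptyset^+\tilde V_\emptyset^-\tilde V_\emptyset^+\tilde T$. A 2×2 matrix computation gives $L_\delta=U_\delta U_{-\delta}U_\delta T$. Since $\tilde V^\pm_\emptyset=\tilde V^\pm_{\{\delta\}}\tilde U_{\pm\delta}$, we get

$$X=\tilde V^+_{\{\delta\}}\tilde V^-_{\{\delta\}}\tilde V^+_{\{\delta\}}\tilde L_\delta .$$

So X is stable under right multiplication by every $\tilde L_\delta$. These groups generate $\tilde G$, so $X=\tilde G$.

Suppose uvu′t ∈ X lies in ker π. Then $\pi(v)\in B^+\cap V_\emptyset^-=1$, so v = 1. The element therefore lies in $\tilde B^+$, and is trivial. Surjectivity is clear. ∎

Let V be a subgroup of $P_I^+$ or of $P_I^-$. Say that g ∈ Γ *respects* V if π(g) normalizes V, and conjugation by g on V agrees with conjugation by π(g) in G. Such elements form a subgroup of Γ. Call C ⊆ Δ *closed* if D(δ) ⊆ C for all δ ∈ C.

**Lemma 2.2.**

(a) *If C is closed, then Γ⟨C⟩ respects $V_C^+$ and $V_C^-$. The subgroup $N_C=\langle V_C^+,V_C^-\rangle$ is normal in Γ, and is centralized by H∩Γ⟨C⟩.*

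(b) *H is the normal closure in Γ of the subgroups H∩Γ⟨D(δ)⟩, δ ∉ I.*

*Proof.* (a) Each generating subgroup of Γ⟨C⟩ either lies in $P_I^+\cap L_C$, or is $U_{-\delta}$ with δ ∈ C∖I. The former respect $V_C^+$ by computation in $P_I^+$. The latter respect it by (2), since $V_C^+\subseteq V^+_{D(\delta)}$. The other sign is symmetric. Finally, Γ⟨C⟩ and $N_C$ generate Γ, so the remaining claims follow.

(b) Apply Lemma 2.1 to the quotient of Γ by this normal closure. For δ ∈ I, the hypotheses hold inside $P_I^\pm$. For δ ∉ I, the image of Γ⟨D(δ)⟩ embeds in G. Hence $\tilde L_\delta$ embeds in G and normalizes $V^\pm_{\{\delta\}}\cap L_{D(\delta)}$. It also normalizes $V^\pm_{D(\delta)}$, by (a). The product of these two groups is $V^\pm_{\{\delta\}}$. ∎

The set D(δ)∪{δ} is always closed. So (a) has the following consequence.

> **(★)** If α ≠ ±δ and supp α ⊄ D(δ), then elements of Γ⟨{δ}⟩ conjugate $U_\alpha$ exactly as their images in G do.

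## 3. From idempotents to Γ

Let M be a reductive monoid with zero, or Mₙ(Q), and let G be its unit group. For an idempotent a, put

$$P^+(a)=\{g\in G: ga=aga\},\qquad P^-(a)=\{g\in G: ag=aga\}.$$

For a reductive monoid, $\Lambda=\{a\in E(\overline T): B\subseteq P^+(a)\}$. We use the following standard facts ([Pu1, Chapters 6, 9, 10] and [Re]).

- **(M1)** M is regular, and $\mathscr D$-related idempotents are conjugate under G.
- **(M2)** Λ is finite and meets each conjugacy class of idempotents exactly once. Every chain of idempotents can be conjugated into Λ.
- **(M3)** For a ∈ Λ there is λ(a) ⊆ Δ with $P^\pm(a)=P^\pm_{\lambda(a)}$ and $C_G(a)=L_{\lambda(a)}$. Moreover $V^+_{\lambda(a)}a=\{a\}=aV^-_{\lambda(a)}$.
- **(M4)** Put $\lambda_*(a)=\{\delta\in\lambda(a):U_\delta a=\{a\}\}$ and $\lambda^*(a)=\lambda(a)\setminus\lambda_*(a)$. These two sets are non-adjacent. If a ≤ b in Λ, then $\lambda^*(a)\subseteq\lambda^*(b)$ and $\lambda_*(a)\supseteq\lambda_*(b)$.

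For Mₙ(Q) these facts are elementary linear algebra. There Λ consists of the matrices $e_s=\mathrm{diag}(1^s,0^{n-s})$, with $\lambda^*(e_s)=\{\delta_i:i<s\}$ and $\lambda_*(e_s)=\{\delta_i:i>s\}$.

Fix e ∈ Λ and put I = λ(e). We check that (1) defines a marking. For commuting idempotents a and b we have $P^+(a)\cap P^+(b)\subseteq P^+(ab)$. So the set {a ∈ Λ : a ≥ e, δ ∈ λ(a)} contains 1 and is closed under products. Hence $a_\delta$ exists. Since $\lambda_*(a_\delta)\subseteq I$, we have δ ∈ D(δ).

Now let a ∈ Λ with a ≥ e, and let $\varepsilon\in\lambda^*(a)\setminus I$. Then $a_\varepsilon\le a$, so $D(\varepsilon)\subseteq\lambda^*(a)$. Thus **$\lambda^*(a)$ is closed**. Taking $a=a_\delta$ gives the second axiom of a marking.

We next recall the *Graham–Houghton complex*. Its vertices are the $\mathscr R$-classes and the $\mathscr L$-classes. Each idempotent is an edge joining its two classes. A square of idempotents

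$$f_1\ \mathscr R\ f_2\ \mathscr L\ f_3\ \mathscr R\ f_4\ \mathscr L\ f_1$$

is *singular* if, up to relabelling and left–right duality, some idempotent a satisfies

$$af_1=f_1,\qquad af_4=f_4,\qquad f_1a=f_2,\qquad f_4a=f_3.\tag{3}$$

A 2-cell is attached along each singular square. For a regular semigroup, $\mathcal H_e$ is the fundamental group of the component containing e [BMM1, Na]. A closed chain of successively $\mathscr R$- or $\mathscr L$-related idempotents corresponds to their product.

**Proposition 3.1.** *For the marking (1), we have $\mathcal H_e\cong H$. The maps g ↦ ege on $P_I^\pm$ extend to a homomorphism ρ from Γ to the unit group of eMe. Its restriction to H is the natural map.*

*Proof.* **The graph.** The group G acts on the component of e by conjugation. By (M1), it is transitive on edges. The stabilizers of the edge e and of its two ends are $L_I$, $P_I^+$ and $P_I^-$. The graph is therefore the quotient of the Bass–Serre tree of $\mathcal A=P_I^+*_{L_I}P_I^-$ by $F=\ker(\mathcal A\to G)$. Since F acts freely on the tree, it is the fundamental group of the graph.

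**The squares.** Consider a square satisfying (3). Then f₂ ≤ a, so after conjugation we may assume f₂ = e and a ∈ Λ. We then have

$$f_1=u^{-1}eu=eu,\qquad f_3=vev^{-1}=ve,\qquad\text{with } u\in V_I^+,\ v\in V_I^- .$$

Write u = u₁u₂, with $u_1\in V_I^+\cap L_{\lambda(a)}$ and $u_2\in V_I^+\cap V^+_{\lambda(a)}$. Then $e=eua=eu_1=u_1^{-1}eu_1$. So $u_1\in L_I\cap V_I^+=1$.

Similarly write v = v₂v₁, with $v_2\in V_I^-\cap V^-_{\lambda(a)}$ and $v_1\in V_I^-\cap L_{\lambda(a)}$. Then ve = ave = v₁e, so v = v₁. Thus

$$u\in V_I^+\cap V^+_{\lambda(a)},\qquad v\in V_I^-\cap L_{\lambda(a)}.$$

Conversely, take any a ≥ e in Λ and any such u and v. Let $w=v^{-1}uv\in V^+_{\lambda(a)}$, computed in G. In the tree, consecutive edges of the sequence

$$u^{-1}vL_I,\quad u^{-1}L_I,\quad L_I,\quad vL_I,\quad vw^{-1}L_I$$

share a vertex. These edges project to f₄, eu, e, ve, f₄, where $f_4=u^{-1}veu$. This square satisfies (3). Indeed af₄ = f₄ because $f_4\,\mathscr R\,ve$, and $f_4a=u^{-1}ve=u^{-1}ave=ve$. The other two equations are immediate.

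Attaching the 2-cells along the G-orbit of this square therefore imposes on $\mathcal A$ the relation

$$v^{-1}\cdot u\cdot v=w.\tag{4}$$

Degenerate squares give trivial relations. Hence $\mathcal H_e$ is the kernel of the map to G from the quotient of $\mathcal A$ by the relations (4) and their duals.

**Equivalence of (2) and (4).** Assume (2), and put $C=\lambda^*(a)$, which is closed. By (M4), every root of $L_{\lambda(a)}$ lies in $\Phi_C$ or in $\Phi_I$. So v ∈ Γ⟨C⟩. As $u\in V_C^+$, Lemma 2.2(a) gives (4).

Conversely, assume (4). Let δ ∉ I and $\alpha\in\Phi^+\setminus\Phi_{D(\delta)}$. If $\alpha\in\Phi_I$, relation (2) for $U_{-\delta}$ and $U_\alpha$ already holds in $P_I^-$. Otherwise $U_\alpha\subseteq V_I^+\cap V^+_{\lambda(a_\delta)}$, and the relation is a case of (4) with $a=a_\delta$. The other sign is dual. This proves $\mathcal H_e\cong H$.

**The natural map.** The maps g ↦ ege are homomorphisms on $P_I^\pm$, and they send the elements u, v, w of (4) to e. So ρ is defined.

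Let $g=g_1\cdots g_m\in F$, with each $g_i$ in $P_I^+$ or $P_I^-$. The corresponding closed chain consists of the conjugates of e by the partial products $g_1\cdots g_i$. Their product in M is $eg_1eg_2\cdots eg_me=\rho(g)$. ∎

**Remark 3.2.** Suppose M ⊆ End(V) is a closed reductive submonoid without zero. Let M′ be the closure of k\*·(1⊕M) in End(k⊕V). This is a reductive monoid with zero. Its elements with first coordinate zero form an ideal, and its idempotents outside this ideal are the 1⊕e with e ∈ E(M). So e and 1⊕e have the same Graham–Houghton component, and Theorem B for M′ computes $\mathcal H_e$.

## 4. Proof of Theorem A

Take $e=e_r$. Then $I=\Delta\setminus\{\delta_r\}$ and $C:=D(\delta_r)=\{\delta_1,\dots,\delta_r\}$. Write $L_I=GL_r(Q)\times K$, with $K=GL_{n-r}(Q)$, and put

$$\Gamma'=\langle V_I^+,V_I^-,K\rangle\subseteq\Gamma .$$

Then $\Gamma=\Gamma'\rtimes GL_r(Q)$, and ρ is the projection. It suffices to prove that **π: Γ′ → GLₙ(Q) is an isomorphism**. For then Γ = Γ′×H, and ρ maps H isomorphically onto $GL_r(Q)$.

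Write $x_{ij}(q)\in\Gamma$ for the elementary matrices, and $d_n(q)=\mathrm{diag}(1,\dots,1,q)$. Call a pair (i,j) of distinct indices *outer* if max(i,j) > r. The group Γ′ is generated by the $d_n(q)$ and the $x_{ij}(q)$ with (i,j) outer. The group $S_r\times S_{n-r}\subset L_I$ has three orbits on outer pairs, represented by (1,n), (n,1) and (r+1,n).

**Step 1: H centralizes Γ′.** Write T = T₁×T₂, where T₁ involves the first r+1 coordinates. Since n > r+1, we have $d_n(q)\in T_2$. Let Γ₁ be generated by T₁ and the $U_{\pm\delta}$, δ ∈ C.

The group Γ₁ commutes with T₂. Also Γ⟨C⟩ = Γ₁T₂ and π(Γ₁)∩T₂ = 1. Hence H∩Γ⟨C⟩ lies in Γ₁, and so centralizes $d_n(q)$.

By Lemma 2.2(a), H∩Γ⟨C⟩ also centralizes $N_C$. This group contains $x_{1n}(q)$, $x_{n1}(q)$ and $x_{r+1,n}(q)$. Being normal, it contains all the outer $x_{ij}(q)$. So H∩Γ⟨C⟩ centralizes the normal subgroup Γ′. By Lemma 2.2(b), so does H.

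Consequently GLₙ(Q) = Γ/H acts on Γ′, and π is equivariant. In particular the symmetric group Sₙ acts on Γ′.

**Step 2: the missing generators.** Let $s_l=(l,l+1)$. For l ≠ r, this transposition acts through an element of $L_I$. The transposition $s_r$ acts through an element of Γ₁, which respects $V_C^\pm$. So for (i,j) outer,

$${}^{s_l}x_{ij}(q)=x_{s_l(i)s_l(j)}(q)\qquad\text{if } l\ne r\ \text{ or }\ n\in\{i,j\}.$$

Thus $s_2,\dots,s_{n-2}$ fix $x_{1n}(q)$. Likewise $s_1,\dots,s_{n-2}$ fix $d_n(q)$. We may therefore define elements of Γ′ by

$$y_{w(1)w(n)}(q)={}^wx_{1n}(q),\qquad d_{w(n)}(q)={}^wd_n(q)\qquad(w\in S_n).$$

They lift the usual elementary and diagonal matrices, and Sₙ permutes them through their indices.

For outer pairs we have $y_{ij}=x_{ij}$. Indeed, this holds for (1,n), and it is preserved by $S_r\times S_{n-r}$. The transposition $s_r$ carries it from (r,n) to (r+1,n), and from (n,r+1) to (n,r).

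**Step 3: relations.** We use Sₙ to move each required relation into K or B⁺, both of which embed in GLₙ(Q).

(i) The subgroup generated by the elements $y_{ij},y_{ji},d_i,d_j$ embeds in GLₙ(Q). Indeed, moving (i,j) to (n−1,n) carries it into K.

(ii) For l ∉ {i,j}, the elements $d_l$ and $y_{ij}$ commute. To see this, move (i,j,l) to (1,n−1,n) and compute in B⁺.

(iii) For (l,m) ≠ (j,i), the elements $y_{ij}$ and $y_{lm}$ satisfy the usual commutator relation of elementary matrices. If two distinct indices occur, use (i). If three occur, move them to {1,n−1,n}, in an order that makes both elements upper triangular. All pairs from this set are outer, so the relation holds in B⁺. If four occur, move the two pairs to the outer pairs (1,n−1) and (2,n), and again compute in B⁺.

Let $\tilde T$ be generated by the $d_i(q)$, and let $\tilde U_{ij}=y_{ij}(Q)$. By (i), $\tilde T\cong T$. Relations (i)–(iii) put each element of $\tilde B^\pm$ into the usual triangular normal form, so $\tilde B^\pm$ embeds in GLₙ(Q). By (i) and (ii), each $\tilde L_\delta$ embeds. By (i)–(iii), it normalizes $\tilde V^\pm_{\{\delta\}}$. Lemma 2.1 now gives Γ′ ≅ GLₙ(Q). ∎

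## 5. Proof of Theorem B

Let G be a connected reductive group over k, with any marking such that I ≠ Δ. Suppose the first step of the procedure deletes Z, and put J = Δ∖Z. We will show that Z ≠ ∅ and that there is an exact sequence

$$1\to H_J\to H\to(\text{the recorded group})\to1 .$$

The series in Theorem B then follows by induction, from Proposition 3.1 and $H_I=1$.

In both cases I ⊆ J, so that $P_I^\pm=V_J^\pm\rtimes(P_I^\pm\cap L_J)$.

### 5.1 Step (F)

Here every component of Δ not contained in I has a top, and Z = {δ : D(δ) = D₀} for a maximal set D₀. Clearly Z ≠ ∅.

If D(δ) meets Z, then D(δ) ⊇ D₀, so δ ∈ Z by maximality. This has two consequences. First, J is closed. Second, a component meeting Z has its tops in Z, and so is contained in D₀.

We claim that

$$\Gamma\cong(V_J^+*V_J^-)\rtimes\Gamma_J,\tag{5}$$

where $\Gamma_J$ acts through $L_J$.

Lemma 2.2(a) gives a map from the right side to Γ. The decomposition of $P_I^\pm$ defines its inverse, provided (2) holds on the right side. So consider δ ∉ I and a root α outside $\Phi_{D(\delta)}$.

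- If δ ∈ J and $\alpha\in\Phi_J$, the relation holds in $\Gamma_J$.
- If δ ∈ J and $\alpha\notin\Phi_J$, it holds by the definition of the action.
- If δ ∈ Z, then α lies in a component that does not meet Z. So $U_\alpha\subseteq L_J$ acts trivially on $V_J^\pm$, as required.

This proves (5).

It follows that $H_J$ is a normal subgroup of Γ, with quotient $(V_J^+*V_J^-)\rtimes L_J=P_J^+*_{L_J}P_J^-$. So $H/H_J$ is the fundamental group of the opposition graph between $G/P_J^+$ and $G/P_J^-$.

This graph has |k| edges. Two vertices on the same side have |k| common neighbours, because opposition is a dense open condition. Hence $H/H_J$ is free of rank |k|.

### 5.2 Steinberg groups

Let Δ₀ be a component of Δ of rank at least 2, and let $\Phi_0=\Phi_{\Delta_0}$. Let G₀ be the subgroup generated by the root groups $U_\alpha=\{u_\alpha(c)\}$, α ∈ Φ₀.

The Steinberg group St has generators $x_\alpha(c)$, for α ∈ Φ₀ and c ∈ k. They are subject to additivity in c and to the Chevalley commutator relations. We use the following results of Steinberg [St, §§6–7] and Matsumoto [Ma].

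- St is perfect, and p: St → G₀ is the universal central extension.
- p is injective on the subgroup generated by the positive root elements, and likewise for the negative ones.
- The kernel of St → $G^{sc}$ is K₂(k). This includes type C, because every element of k is a square. The kernel is generated by the Steinberg symbols of any one long root. The symbols of a short root are the squares or the cubes of these.

Since k\* is divisible, so is K₂(k). Hence the symbols of any one root γ generate K₂(k). They lie in the subgroup generated by the $x_{\pm\gamma}(c)$. This gives the description of Σ(Δ₀,Y,Θ) stated in §1.2.

By universality, G acts on St. The element p(s) acts as conjugation by s, and t ∈ T sends $x_\alpha(c)$ to $x_\alpha(\alpha(t)c)$. For any C ⊆ Δ, the rule $u_\alpha(c)\mapsto x_\alpha(c)$ defines a *canonical lift* $V_C^\pm\cap G_0\to\mathrm{St}$. It is $L_C$-equivariant, by the commutator relations.

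### 5.3 Step (S)

Let Δ₀ ⊄ I be a component with no top. It has rank at least 2. Call a well *proper* if it is properly contained in Δ₀. Recall that Y is the union of the proper wells.

**Lemma 5.1.** *Every connected component of Y is a proper well.*

*Proof.* It suffices to show that a connected union of two proper wells Y₁, Y₂ is a proper well. We may assume that neither contains the other. Then some δ₁ ∈ Y₁ is a neighbour of Y₂, and some δ₂ ∈ Y₂ is a neighbour of Y₁.

We have δ₂ ∈ Y₂ ⊆ D(δ₁) and δ₁ ∈ Y₁ ⊆ D(δ₂). Hence D(δ₁) = D(δ₂) ⊇ Y₁∪Y₂. So the union has a top, and is not Δ₀.

A neighbour η of the union is a neighbour of some $Y_i$. Then $\delta_i\in D(\eta)$, so Y₁∪Y₂ ⊆ D(η). ∎

Neighbours of wells lie outside I. So Θ = (I∩Δ₀)∖Y is not adjacent to Y. The set Z = Δ₀∖(Y∪I) is nonempty: it contains the neighbours of Y, and it equals Δ₀∖I if Y = ∅. Put

$$J'=J\setminus\Theta,\qquad \Omega=\Phi\setminus\Phi_{J'}=\Phi_0\setminus\Phi_Y .$$

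Thus Ω consists of the roots of Φ₀ whose support lies in no proper well.

**Lemma 5.2.** *There is a Γ-equivariant homomorphism φ: St → Γ, where Γ acts on St through π, such that πφ = p and $\varphi(x_\alpha(c))=u_\alpha(c)$ for all α ∈ Ω.*

*Proof.* Define

$$N=\bigcap_C\ \langle U_\alpha:\alpha\in\Phi_0\setminus\Phi_C\rangle\ \subseteq\ \Gamma\langle\Delta_0\rangle .$$

Here C runs over the proper subsets of Δ₀ that are closed for the marking restricted to Δ₀. As Δ₀ has no top, these include all the sets D(δ)∩Δ₀ with δ ∈ Δ₀.

Apply Lemma 2.2 to $\Gamma_{\Delta_0}$ and take images in Γ. We find that N is normal in Γ⟨Δ₀⟩ and is centralized by H∩Γ⟨Δ₀⟩. Also N contains $U_\alpha$ whenever supp α = Δ₀. So π(N) is a noncentral normal subgroup of G₀, and equals G₀. Thus **N → G₀ is a central extension**.

*N contains $U_\alpha$ for all α ∈ Ω.* By symmetry, assume α > 0. We use descending induction on the height. If supp α = Δ₀, we are done. Otherwise supp α is not a well, so it has a neighbour δ with supp α ⊄ D(δ). The root $s_\delta\alpha$ is higher than α and lies in Ω. By (★), $U_\alpha$ and $U_{s_\delta\alpha}$ are conjugate in Γ⟨Δ₀⟩. Hence $U_\alpha\subseteq N$.

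*N is normal in Γ.* It suffices to show that $U_{\pm\delta}$ centralizes N for every δ ∉ Δ₀. There are two cases.

- Suppose C = D(δ)∩Δ₀ is not all of Δ₀. Then C occurs in the intersection defining N. By (★), $U_{\pm\delta}$ commutes with every $U_\alpha$ with $\alpha\in\Phi_0\setminus\Phi_C$.
- Suppose Δ₀ ⊆ D(δ). Then δ ∉ D(ε) for all ε ∈ Δ₀, since otherwise ε would be a top. By (★) applied to ε, both $U_\delta$ and $U_{-\delta}$ commute with all the $U_{\pm\varepsilon}$, ε ∈ Δ₀. These generate a group containing N.

Universality now gives a unique φ: St → N with πφ = p. By uniqueness, φ is Γ-equivariant.

Finally, let α ∈ Ω. The elements $\varphi(x_\alpha(c))$ and $u_\alpha(c)$ differ by a central element of N. Choose t ∈ T∩G₀ with α(t) ≠ 1. Since t ∈ N·(H∩Γ⟨Δ₀⟩), it centralizes the centre of N. Therefore

$$\varphi\big(x_\alpha((\alpha(t)-1)c)\big)=[t,\varphi(x_\alpha(c))]=[t,u_\alpha(c)]=u_\alpha((\alpha(t)-1)c).$$

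As c is arbitrary, the lemma follows. ∎

Let $\tilde K\subseteq\mathrm{St}$ be generated by the $x_\gamma(c)$, $\gamma\in\Phi_\Theta$. Put $K=p(\tilde K)\subseteq L_I\subseteq\Gamma_J$.

Since Θ is a union of components of J, the group $\tilde K$ is $L_J$-stable. For the same reason K is normal in both groups $P_I^\pm\cap L_J$, so $\Gamma_J$ acts on K through π. It follows that

$$R=\{(s,p(s)^{-1}):s\in\tilde K\}$$

is a subgroup of $\mathrm{St}\rtimes\Gamma_J$ which centralizes St and is normalized by $\Gamma_J$. Hence R is normal.

**Proposition 5.3.** *The map φ and the natural map $\Gamma_J\to\Gamma$ induce an isomorphism*

$$\hat\Gamma:=(\mathrm{St}\rtimes\Gamma_J)/R\ \cong\ \Gamma .\tag{6}$$

*Proof.* The map $\hat\Gamma\to\Gamma$ is well defined by Lemma 5.2, because $\Phi_\Theta\subseteq\Omega$.

Define ψ on $P_I^\pm=V_J^\pm\rtimes(P_I^\pm\cap L_J)$ by the canonical lift on the first factor and the inclusion in $\Gamma_J$ on the second. The two definitions agree on $L_I$. Because we have divided by R, we have $\psi(u_\alpha(c))=x_\alpha(c)$ for all α ∈ Ω. So on $V_{J'}^\pm$, the map ψ is the $L_{J'}$-equivariant canonical lift.

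We check (2) for $U_{-\delta}$ and $U_\alpha$, where δ ∉ I, α > 0 and supp α ⊄ D(δ). The other sign is symmetric. Either δ ∈ J′ or δ ∈ Z.

1. *δ ∈ J′ and $\alpha\in\Phi_{J'}$.* The relation holds in $\Gamma_J$.

2. *δ ∈ J′ and α ∈ Ω.* The relation holds by equivariance of the lift of $V_{J'}^+$.

3. *δ ∈ Z and $\alpha\in\Phi_{J'}$.* The component of J′ containing supp α is a well. Since supp α ⊄ D(δ), the vertex δ is not a neighbour of this well. So $U_\alpha$ and $U_{-\delta}$ commute in G. They commute in $\hat\Gamma$ by equivariance of the lift of $V_{J'}^-$.

4. *δ ∈ Z and α ∈ Ω.* We claim that every root β = iα−jδ with i, j > 0 lies in Ω. Otherwise supp β lies in a proper well, which does not contain δ. The set supp α = supp β ∪ {δ} is connected, so δ is a neighbour of that well. Then supp α ⊆ D(δ), a contradiction. So the relation is a commutator relation of St.

Thus ψ defines a homomorphism $\Gamma\to\hat\Gamma$. The composite $\Gamma\to\hat\Gamma\to\Gamma$ fixes T and every root group, so it is the identity.

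It remains to see that ψ is onto. The elements $x_\alpha(c)$, α ∈ Ω, generate an $L_{J'}$-stable subgroup of St, which is therefore normal. It maps onto G₀. Since St is perfect and ker p is central, this subgroup is all of St. The image of ψ also contains the generators of $\Gamma_J$. ∎

By (6), $H=\hat H/R$, where $\hat H=\{(s,g):p(s)\pi(g)=1\}$. For $(s,g)\in\hat H$, the element g acts on St as conjugation by s⁻¹. So in $\hat H$ we have

$$(s,g)(s',g')=(s's,\,gg').$$

Hence (s,g) ↦ s⁻¹ is a homomorphism from $\hat H$ onto $p^{-1}(L_J)$. Its kernel is $H_J$, and it maps R isomorphically onto $\tilde K$. This gives the required sequence

$$1\to H_J\to H\to p^{-1}(L_J)/\tilde K=\Sigma(\Delta_0,Y,\Theta)\to1 .$$

### 5.4 When step (F) occurs

Suppose some well has a top. A step (S) deletes no vertex of this well, and it remains a well with a top. Its top is not in I, so it is eventually deleted. Hence a step (F) occurs.

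Conversely, a well of a well is a well of Δ. So by Lemma 5.1, after any sequence of steps (S), every component of J not contained in I is a well of Δ. At the first step (F), such a component has a top. This completes the proof of Theorem B. ∎

### 5.5 Proof of Corollary C

Let $\Delta_\mu$ be the set of simple roots orthogonal to the highest weight μ of V. By Putcha and Renner [PR], the map $\lambda^*$ is an order isomorphism from Λ∖{0} onto the subsets of Δ that have no component inside $\Delta_\mu$. Moreover, $\lambda_*(e)$ consists of the vertices of $\Delta_\mu\setminus X$ not adjacent to X. It follows that

$$D(\delta)=X\cup\{\delta\}\qquad\text{for all }\delta\notin I .$$

If |Δ∖X| = 1, then I = X, and the procedure consists of one step (F).

If |Δ∖X| ≥ 2, then Δ has no top. Each component of X is a well. Any proper well has a neighbour δ, so it lies in D(δ)∖{δ} = X. Hence Y = X and $\Theta=\lambda_*(e)$. One step (S) ends the procedure, and $\mathcal H_e\cong\Sigma(\Delta,X,\lambda_*(e))$. ∎

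## 6. Proof of Theorem D

The unit group $G_e$ of the algebraic monoid eSe is an algebraic group, open in eSe (see [Br, §1]). On the open neighbourhood $O=\{x\in S: ex^2e\in G_e\}$ of e, define

$$\tau(x)=x\,(ex^2e)^{-1}x ,$$

where the inverse is taken in $G_e$. Then τ(x)² = τ(x). So τ is a morphism O → E(S), and τ(e) = e.

We show that τ is the identity near e on the *scheme* E(S). Let $(A,\mathfrak m)$ be the local ring of E(S) at e. Let f ∈ S(A) be the tautological point, and put g = τ(f). Since f² = f, we have

$$g^2=g,\qquad fg=gf=g .$$

Both f and g reduce to e modulo $\mathfrak m$. Suppose they agree modulo $\mathfrak m^n$, where n ≥ 1. Then modulo $\mathfrak m^{n+1}$ we can write f = g+z, with $z\in T_eS\otimes\mathfrak m^n/\mathfrak m^{n+1}$.

Let ℓ and ℓ′ be the differentials at e of left and right multiplication by e. Differentiating the multiplication of S gives, modulo $\mathfrak m^{n+1}$,

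$$gf=g+\ell z,\qquad fg=g+\ell' z,\qquad f^2=g+\ell z+\ell' z .$$

The first two equations give ℓz = ℓ′z = 0. The third then gives f = f² = g modulo $\mathfrak m^{n+1}$. By induction and Krull's intersection theorem, f = g.

So τ restricts to the identity on an open neighbourhood W of e in E(S), and τ⁻¹(W) → W is a retraction. Thus A is a retract of the ring $\mathcal O_{S,e}$. It is therefore reduced, and it is normal if $\mathcal O_{S,e}$ is.

For the product decomposition, consider the maps

$$f\mapsto\big(f(efe)^{-1},\ (efe)^{-1}f\big),\qquad (x,y)\mapsto x(yx)^{-1}y ,$$

defined near e and near (e,e). The second map appears in [Br, Lemma 2.12].

On E(S), their composite is f ↦ f(efe)⁻¹f = τ(f), which is the identity near e. Conversely, if f = x(yx)⁻¹y, then efe = (yx)⁻¹, and the first map returns (x,y). So the two maps are mutually inverse on suitable neighbourhoods. ∎
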